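\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cl}[2][X]{\mathrm{cl}_{#1}(#2)}
\newcommand{\pair}[1]{{\langle #1 \rangle}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\en}{\mathcal{N}}
\newcommand{\cofM}{\mathrm{cof}(\mathcal{M})}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\Pint}{\mathfrak{p}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\poset}{\mathbb{P}}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\MA}{\mathbf{MA}(\omega_1)}
\newcommand{\PFA}{\mathbf{PFA}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\otp}{\mathrm{otp}}

\newtheoremstyle{theorem}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
     {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{theorem}

\newtheorem{ques}{Question}[section]
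\newtheorem{lemma}[ques]{Lemma}
\newtheorem{propo}[ques]{Proposition}
\newtheorem{thm}[ques]{Theorem}
\newtheorem{coro}[ques]{Corollary}

\title{Free sets, towers and discretely generated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dow and Hern\'andez-Guti\'errez proved from $\PFA$ that locally compact spaces of countable tightness have discretely generated one-point compactifications. We prove this from $\MA$, and indeed from one of its Ramsey-type consequences. For countable subsets the exact hypothesis turns out to be $\cofM>\omega_1$. Under $\PFA$, countable tightness can be traded for Lindel\"of number $\omega_1$ in discretely generated spaces. We also show that a positive answer to the underlying question of Alas, Junqueira and Wilson would require large cardinals. Finally, we prove that the least character of a remote set of a non-compact, crowded, separable metrizable space is $\cofM$.
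\end{abstract}

\maketitle

\section*{}

Throughout, ``space'' means Tychonoff space.\vskip6pt

A space $X$ is \emph{discretely generated at} a point $p$ if each $A\subset X$ with $p\in\cl{A}$ has a discrete subset $D$ with $p\in\cl{D}$. It is \emph{discretely generated} if this happens at all of its points. The notion comes from \cite{DTTW}, where compact spaces of countable tightness are shown to have the property. Since the property is local, it is shared by all locally compact spaces of countable tightness. What happens at infinity is the subject of the following question of Alas, Junqueira and Wilson.

\begin{ques}\cite{AJW}\label{theques}
Must the one-point compactification of a locally compact, discretely generated space be discretely generated?
\end{ques}

There are first countable counterexamples under CH \cite{AJW} and from a Souslin line \cite{aurichi}, and there is a counterexample under $\Pint=\cofM$ \cite{HG}. In the other direction, Dow and Hern\'andez-Guti\'errez \cite{DH} proved that $\PFA$ gives a positive answer for spaces of countable tightness. We know of no later progress on either side.

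Our main result eliminates $\PFA$, and with it the large cardinals, from their theorem. All that is needed is a free set principle $\FS$ for set mappings on $\omega_1$. It is defined in Section \ref{sectionprelim} and follows from Martin's axiom for $\omega_1$ dense sets.

\begin{thm}\label{main}
Assume $\MA$, or just $\FS$. If $X$ is locally compact and has countable tightness, then the one-point compactification of $X$ is discretely generated.
\end{thm}

The principle $\FS$ is the combinatorial core of Szentmikl\'ossy's theorem \cite{szent} that, under $\MA$, compact spaces of countable tightness contain no $L$-spaces. Part (a) of the next result shows that a hypothesis of this kind cannot be avoided. Part (b) gives the exact hypothesis for the countable case, which was treated in \cite[Proposition 2.4]{DH} under $\Pint>\omega_1$.

\begin{thm}\label{necessary}
\begin{itemize}
\item[(a)] The conclusion of Theorem \ref{main} implies that no compact space of countable tightness contains an $L$-space.
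\item[(b)] The inequality $\cofM>\omega_1$ is equivalent to the following statement: if $X$ is locally compact and has countable tightness, then every countable subset of $X$ with non-compact closure has a discrete subset with non-compact closure.
\end{itemize}
\end{thm}

The full strength of $\PFA$ yields a positive answer in which tightness plays no role.

\begin{thm}\label{lindelof}
Assume $\PFA$. If a locally compact, discretely generated space is the union of $\omega_1$ compact sets, then its one-point compactification is discretely generated.
\end{thm}

Under $\PFA$ the counterexample of \cite{HG} has tightness $\omega_1$ and is the union of $\omega_2$ compact sets. So neither the bound on tightness in Theorem \ref{main} nor the number of compact sets in Theorem \ref{lindelof} can be raised.

We then turn to Question \ref{theques} itself. The hypotheses of all three counterexamples above can be destroyed by forcing over any model of ZFC. We give a counterexample whose hypothesis cannot.

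\begin{thm}\label{square}
Let $\lambda$ be an uncountable strong limit cardinal of countable cofinality such that $2^\lambda=\lambda^+$ and $\square_\lambda$ hold. Then the answer to Question \ref{theques} is negative.
\end{thm}

It follows that a positive answer implies the existence of an inner model with a measurable cardinal (Corollary \ref{measurable}). We have not been able to find a counterexample in ZFC, so Question \ref{theques} is not completely settled here.

In the last section we apply one of our lemmas to remote sets. Corollary \ref{remotechar} computes their least character in crowded separable metrizable spaces, answering questions from \cite{HG} and \cite{DH}. Results of \cite{DH} are numbered as in the arXiv version.

\section{Preliminaries}\label{sectionprelim}

The closure of $A$ in $X$ is written $\cl{A}$. A space is \emph{crowded} if it has no isolated points, and an \emph{$L$-space} is a hereditarily Lindel\"of space that is not separable. See \cite{BJ} for the cardinals $\dom$, $\nonM$ and $\cofM$, and \cite{jech} for forcing axioms and $\square_\lambda$. We will use these known results.

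\begin{thm}\label{known}
\begin{itemize}
\item[(a)] Compact spaces of countable tightness and linearly ordered spaces are discretely generated (\cite{DTTW}).
\item[(b)] Each point of a compact space of countable tightness has a countable local $\pi$-base (\v Sapirovski\u\i; see \cite{juhasz}).
\item[(c)] $\cofM=\max\{\dom,\nonM\}$. Also, $\nonM$ is the least size of a family $F\subset\baire$ such that each $g\in\baire$ agrees infinitely often with some member of $F$ (\cite[Chapter 2]{BJ}).
\item[(d)] The ideal of nowhere dense subsets of a crowded separable metrizable space has cofinality $\cofM$ (\cite{BHH}).
\end{itemize}
\end{thm}

Let $X$ be locally compact, with one-point compactification $X\cup\{\infty\}$. A subset of $X$ is \emph{bounded} if its closure in $X$ is compact, that is, if $\infty$ is not in its closure. We call $A\subset X$ \emph{elusive} if $A$ is unbounded and all its discrete subsets are bounded. Thus, for discretely generated $X$, the space $X\cup\{\infty\}$ is discretely generated if and only if $X$ has no elusive subset. An unbounded subset of an elusive set is elusive, and an elusive set remains elusive in its own closure. This allows us to shrink an elusive set and then assume that it is dense.

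Given $\varphi:\omega_1\to\mathcal{P}(\omega_1)$ and an ultrafilter $\U$ on $\omega_1$, put
$$
\varphi(\U)=\{\alpha<\omega_1:\{\beta<\omega_1:\alpha\in\varphi(\beta)\}\in\U\}.
$$
We say that $\varphi$ is \emph{Corson} if $\varphi(\U)$ is countable for every $\U$, principal or not. Equivalently, the closure of the range of $\varphi$ in ${}^{\omega_1}2$ consists of countable sets. A set $S\subset\omega_1$ is \emph{free} for $\varphi$ if $\alpha\notin\varphi(\beta)$ for all distinct $\alpha,\beta\in S$. The principle $\FS$ is the assertion:
\begin{quote}
Every Corson mapping $\varphi:\omega_1\to\mathcal{P}(\omega_1)$ has an uncountable free set.
\end{quote}

The argument for the next lemma is essentially the one in \cite{szent}.

\begin{lemma}\label{mafs}
$\MA$ implies $\FS$.
\end{lemma}
\begin{proof}
Let $\varphi$ be Corson and let $\poset$ be the set of finite free sets, ordered by reverse inclusion. Suppose that $\{p_i:i<\omega_1\}$ is an uncountable antichain. We may assume that it is a $\Delta$-system with root $r$ and that the sets $q_i=p_i\setminus r$ have a common size $k$. Each $\varphi(\beta)$ is countable, so we may also assume that $\varphi(\beta)\cap q_j=\emptyset$ whenever $\beta\in q_i$ and $i<j$. Hence, for $i<j$, incompatibility gives $\alpha\in q_i$ and $\beta\in q_j$ with $\alpha\in\varphi(\beta)$.

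Take a uniform ultrafilter on $\omega_1$. For $l<k$, let $\U_l$ be its image under the map that sends $j$ to the $l$-th element of $q_j$. Then every $q_i$ meets $\bigcup_{l<k}\varphi(\U_l)$, which is impossible because this set is countable. So $\poset$ is ccc. Under $\MA$, every uncountable subset of a ccc poset has an uncountable subset of pairwise compatible elements. Apply this to the singletons.
\end{proof}

\section{Discretely generated spaces}

This section contains the proofs of Theorems \ref{main} and \ref{lindelof}. We start with two lemmas on the shape of elusive sets, which are variations on Lemmas 2.2 and 2.1 of \cite{DH}.

\begin{lemma}\label{lifting}
Let $X$ be locally compact and discretely generated, with a dense elusive subset $A$. Then every countable discrete subset of $X$ is bounded. In particular, $X$ is countably compact and not $\sigma$-compact.
\end{lemma}
\begin{proof}
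Let $E\subset X$ be countable and discrete. By regularity there are pairwise disjoint open sets $U_e\ni e$, for $e\in E$. Choose discrete sets $D_e\subset A\cap U_e$ with $e\in\cl{D_e}$. Their union is a discrete subset of $A$, so its closure is compact, and this closure contains $E$. Thus $X$ has no infinite closed discrete subset. Being countably compact and not compact, $X$ is not $\sigma$-compact.
\end{proof}

\begin{lemma}\label{shape}
Let $X$ be locally compact and of countable tightness, with a dense elusive subset $A$.
\begin{itemize}
\item[(a)] For each $\sigma$-compact $T\subset X$ there is a family $\G$ of at most $\omega_1$ open sets, none contained in $T$, such that no bounded set meets all members of $\G$.
\item[(b)] $A$ has an unbounded subset of size at most $\omega_1$.
\item[(c)] There are pairwise disjoint bounded open sets $O_n$, for $n<\omega$, whose union is unbounded.
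\end{itemize}
\end{lemma}
\begin{proof}
We choose points $x_\alpha\notin T$ and continuous functions $h_\alpha:X\to[0,1]$ with compact support, for $\alpha<\omega_1$, so that
$$
h_\alpha(x_\beta)=1\ \text{ if }\beta<\alpha,\qquad h_\alpha(x_\beta)=0\ \text{ if }\alpha\leq\beta.
$$
At stage $\alpha$ the set $\{x_\beta:\beta<\alpha\}$ is discrete. Indeed, $x_\beta$ is its only point at which $h_\beta<1/2$ and $h_{\beta+1}>1/2$, where the second condition is omitted if $\beta+1=\alpha$. By Lemma \ref{lifting} this set is bounded, so there is a function $h_\alpha$ with compact support that equals $1$ on it. Let $H_\alpha=\bigcup_{\beta\leq\alpha}\{x:h_\beta(x)>0\}$. Since $X$ is not $\sigma$-compact, we can pick $x_\alpha\notin T\cup H_\alpha$.

Let $\G$ consist of the sets
$$
G_{s,t}=\{x:h_\alpha(x)<1/3\text{ for all }\alpha\in s,\ h_\alpha(x)>2/3\text{ for all }\alpha\in t\},
$$
where $s,t\subset\omega_1$ are finite and non-empty and $\max s<\min t$. Note that $x_{\max s}\in G_{s,t}\setminus T$. Suppose that a compact set $C\subset X$ meets every $G_{s,t}$. By compactness, for each $\gamma<\omega_1$ there is $y_\gamma\in C$ with $h_\alpha(y_\gamma)\leq1/3$ for $\alpha\leq\gamma$ and $h_\alpha(y_\gamma)\geq2/3$ for $\alpha>\gamma$. Take $y\in\bigcap_{\alpha<\omega_1}\cl{\{y_\gamma:\gamma\geq\alpha\}}$. Then $h_\alpha(y)\leq1/3$ for all $\alpha$. But countable tightness gives $\beta$ with $y\in\cl{\{y_\gamma:\gamma<\beta\}}$, and then $h_\beta(y)\geq2/3$. This contradiction proves (a). For (b), pick a point of $A$ in each member of $\G$.

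Now suppose that every countable union of bounded open sets is bounded. Then each $H_\alpha$ is bounded, so the construction with $T=\emptyset$ can be done with all $x_\alpha$ in $A$. The set $\{x_\alpha:\alpha<\omega_1\}$ is discrete, and it is unbounded because it meets all members of $\G$. This is impossible, as $A$ is elusive. Hence there are bounded open sets $\emptyset=V_0\subset V_1\subset\dots$ with unbounded union. The sets $O_n=V_{n+1}\setminus\cl{V_n}$ have a union that is dense in $\bigcup_nV_n$, and this gives (c).
\end{proof}

The next lemma is responsible for the appearance of $\cofM$. The first case of its proof follows \cite[Proposition 3.2]{DH}.

\begin{lemma}\label{hitting}
Let $X$ be a crowded space with a countable $\pi$-base and let $A\subset X$ be dense. Let $\{O_n:n<\omega\}$ be pairwise disjoint non-empty open sets. Suppose that $\G$ is a family of fewer than $\cofM$ open sets, each of which meets infinitely many $O_n$. Then some discrete subset of $A$ meets all members of $\G$.
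\end{lemma}
\begin{proof}
By Theorem \ref{known}(c) there are two cases.

\vskip6pt
\noindent{\it Case 1:} $|\G|<\dom$. Let $\{a(n,i):i<\omega\}\subset A\cap O_n$ be dense in $O_n$. Given $G\in\G$ and $m<\omega$, take $n\geq m$ with $G\cap O_n\neq\emptyset$ and choose $f_G(m)$ so that $a(n,f_G(m))\in G$. The functions $f_G$ do not form a dominating family. So there is a non-decreasing $g\in\baire$ such that each $G\in\G$ has some $m$ with $f_G(m)\leq g(m)$. Then $\{a(n,i):n<\omega,\ i\leq g(n)\}$ meets each $G\in\G$. It is discrete because it has finitely many points in each $O_n$.

\vskip6pt
\noindent{\it Case 2:} $|\G|<\nonM$. Fix $n$ and a $\pi$-base $\{B_k:k<\omega\}$ of $O_n$. We define non-empty open sets $O^n_s$ for $s\in{}^{<\omega}\omega$, beginning with $O^n_\emptyset=O_n$. If $|s|=k$, let the sets $O^n_{s\cat i}$, $i<\omega$, be pairwise disjoint subsets of $O^n_s$ with dense union in $O^n_s$, each contained in $B_k$ or disjoint from $B_k$. This is possible because $X$ is crowded and ccc. Every level of this tree has dense union in $O_n$, so $B_k$ contains a set of level $k+1$. Therefore, if $G\in\G$ meets $O_n$, we can choose a sequence $s(G,n)$ of length at least $n$ with $O^n_{s(G,n)}\subset G$.

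Partition $\omega$ into sets $I_k=\{i(k,n):n\leq k\}$ of size $k+1$, and fix bijections $\pi_k:\omega\to{}^{I_k}\omega$. For $G\in\G$ define $f_G\in\baire$ by
$$
f_G(i(k,n))=\pi_k\big(s(G,n)(k)\big)(i(k,n))
$$
if $s(G,n)(k)$ is defined, and by $f_G(i(k,n))=0$ otherwise. By Theorem \ref{known}(c), some $h\in\baire$ agrees only finitely often with each $f_G$. Let $g(k)=\pi_k^{-1}(h\rest I_k)$. If $n\leq k$ and $s(G,n)(k)=g(k)$, then $f_G$ and $h$ agree at $i(k,n)$. Consequently, for each $G\in\G$ and all sufficiently large $n$ with $G\cap O_n\neq\emptyset$, the sequence $s(G,n)$ belongs to
$$
T_n=\{s\in{}^{<\omega}\omega:|s|\geq n,\text{ and }s(k)\neq g(k)\text{ whenever }n\leq k<|s|\}.
$$
By the definition of $T_n$, the sequences $s\cat g(|s|)$ with $s\in T_n$ are pairwise incomparable. So the open sets $O^n_{s\cat g(|s|)}$, for $n<\omega$ and $s\in T_n$, are pairwise disjoint, and every $G\in\G$ contains one of them. Choose one point of $A$ from each.
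\end{proof}

As in \cite{DH}, countable and uncountable sets are handled separately, here in Propositions \ref{casecountable} and \ref{caseuncountable}.

\begin{propo}\label{casecountable}
Assume $\cofM>\omega_1$. Then a locally compact space of countable tightness has no countable elusive subset.
\end{propo}
\begin{proof}
Let $A\subset X$ be countable and elusive. The isolated points of $A$ form a bounded set. After removing its closure from $A$, we may assume that $A$ is crowded and dense in $X$. By Theorem \ref{known}(b), $X$ has a countable $\pi$-base.

Let $\{O_n:n<\omega\}$ be a maximal disjoint family of non-empty bounded open sets; it is infinite because $X$ is not compact. Apply Lemma \ref{shape}(a) to $T=\bigcup_n\cl{O_n}$ to obtain $\G$. Since $\bigcup_nO_n$ is dense, an open set that meets only finitely many $O_n$ is contained in $T$. So each member of $\G$ meets infinitely many $O_n$. By Lemma \ref{hitting}, some discrete subset of $A$ meets all members of $\G$. This set is unbounded, a contradiction.
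\end{proof}

Next we draw two consequences from $\FS$. Fix distinct reals $r_\alpha\in\cantor$, for $\alpha<\omega_1$. Using such a sequence to merge countably many requirements is a familiar device; see \cite{todorcevic}.

\begin{lemma}\label{merge}
Assume $\FS$ and let $\varphi_n$ be a Corson mapping for each $n<\omega$. Then there is an uncountable $S\subset\omega_1$ such that $\alpha\notin\varphi_n(\beta)$ whenever $\alpha,\beta\in S$ are distinct and $r_\alpha\rest n=r_\beta\rest n$.
\end{lemma}
\begin{proof}
It suffices to check that
$$
\varphi(\beta)=\{\alpha:\text{for some }n,\ \alpha\in\varphi_n(\beta)\text{ and }r_\alpha\rest n=r_\beta\rest n\}
$$
defines a Corson mapping. Let $\U$ be an ultrafilter on $\omega_1$ and let $r\in\cantor$ be the $\U$-limit of the $r_\beta$. Suppose that $\alpha\in\varphi(\U)$ and $r_\alpha\neq r$, say $r_\alpha\rest m\neq r\rest m$. For $\U$-almost all $\beta$ we have $\alpha\in\varphi(\beta)$ and $r_\beta\rest m=r\rest m$, and hence $\alpha\in\bigcup_{n<m}\varphi_n(\beta)$. So $\alpha\in\varphi_n(\U)$ for some $n<m$. Thus $\varphi(\U)$ has at most one element outside the countable set $\bigcup_n\varphi_n(\U)$.
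\end{proof}

\begin{lemma}\label{fsnon}
$\FS$ implies $\nonM>\omega_1$.
\end{lemma}
\begin{proof}
Let $H$ be the countable set of all finite partial functions from ${}^{<\omega}2$ to $\omega$. Suppose that $\nonM=\omega_1$. Then there are $f_\xi:\omega\to H$, for $\xi<\omega_1$, such that every $g:\omega\to H$ agrees infinitely often with some $f_\xi$. Fix a bijection $e_\beta:\omega\to\beta$ for each infinite $\beta<\omega_1$. For such $\beta$, let $\varphi_n(\beta)$ be the set of those ordinals
$$
e_\delta\big(f_\xi(n)(r_\beta\rest n)\big),\qquad\delta,\xi\in\{e_\beta(i):i<n\},
$$
that are defined. For finite $\beta$, let $\varphi_n(\beta)=\emptyset$. All values of $\varphi_n$ have size at most $n^2$, and so do their limits along ultrafilters. Hence $\varphi_n$ is Corson. Let $S$ be given by Lemma \ref{merge}.

Choose an infinite $\delta<\omega_1$ such that each $r_\beta\rest n$ with $\beta\in S$ equals $r_\alpha\rest n$ for some $\alpha\in S\cap\delta$. Define $g(n)\in H$, with domain $\{r_\beta\rest n:\beta\in S\}$, so that for each $t$ in this domain the ordinal $\alpha=e_\delta(g(n)(t))$ is in $S$ and $r_\alpha\rest n=t$. Take $\xi$ such that $f_\xi$ agrees infinitely often with $g$, and take $\beta\in S$ above $\delta$ and $\xi$. There is $n$ with $f_\xi(n)=g(n)$ and $\delta,\xi\in\{e_\beta(i):i<n\}$. Then $\alpha=e_\delta(g(n)(r_\beta\rest n))$ is an element of $S\cap\varphi_n(\beta)$ with $\alpha<\beta$ and $r_\alpha\rest n=r_\beta\rest n$. This contradicts the choice of $S$.
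\end{proof}

\begin{propo}\label{caseuncountable}
Assume $\FS$. In a locally compact space of countable tightness, every elusive set has a countable unbounded subset.
\end{propo}
\begin{proof}
Suppose that $A\subset X$ is elusive and that all its countable subsets are bounded. Apply (c) and then (b) of Lemma \ref{shape}, each time shrinking $A$ and passing to its closure. In this way we may assume that $A=\{c_\gamma:\gamma<\omega_1\}$ is dense in $X$ and that $A\subset\bigcup_nO_n$, where the $O_n$ are pairwise disjoint bounded open sets.

The sets $X_\alpha=\cl{\{c_\gamma:\gamma<\alpha\}}$ are compact and increasing, and they cover $X$ by countable tightness. Choose bounded open sets $W_\alpha\supset X_\alpha$. For each $\beta<\omega_1$ there are an infinite $E_\beta\subset\omega$ and points $a^n_\beta\in A\cap O_n$, for $n\in E_\beta$, such that
\begin{itemize}
\item[(i)] $a^n_\beta\notin\cl{W_\beta}$ for all $n\in E_\beta$, and
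\item[(ii)] if $\alpha<\beta$, then $a^n_\beta\notin W_\alpha$ for all but finitely many $n\in E_\beta$.
\end{itemize}
To see this, enumerate $\beta$ and choose the points one at a time. At each step only finitely many bounded sets have to be avoided, and $A$ is unbounded.

Let $\varphi_n(\beta)=\{\alpha:a^n_\beta\notin\cl{W_\alpha}\}$ if $n\in E_\beta$, and $\varphi_n(\beta)=\emptyset$ otherwise. We check that $\varphi_n$ is Corson. Let $\U$ be an ultrafilter on $\omega_1$. If $\{\beta:n\in E_\beta\}\notin\U$, then $\varphi_n(\U)=\emptyset$. Otherwise the points $a^n_\beta$ have a $\U$-limit $z$ in the compact set $\cl{O_n}$, and $z\in X_\gamma$ for some $\gamma$. For $\alpha\geq\gamma$ the set $W_\alpha$ is a neighborhood of $z$, so $\alpha\notin\varphi_n(\U)$. Thus $\varphi_n(\U)\subset\gamma$.

Let $S$ be given by Lemma \ref{merge}. For $n<\omega$ and $t\in{}^n2$, put
$$
S_t=\{\beta\in S:n\in E_\beta,\ r_\beta\rest n=t\}\quad\text{and}\quad D_t=\{a^n_\beta:\beta\in S_t\}.
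$$
If $\alpha\in S_t$, the open set $X\setminus\cl{W_\alpha}$ contains $a^n_\alpha$ by (i). By the choice of $S$, it contains no $a^n_\beta$ with $\beta\in S_t\setminus\{\alpha\}$. So $D_t$ is discrete.

Let $D$ be the union of all the $D_t$. Each $D\cap O_n$ is open in $D$, and it is scattered because it is a union of $2^n$ discrete sets. Hence the isolated points of $D$ are dense in $D$. They form a discrete subset of $A$, so $D$ is bounded. Therefore finitely many sets $W_\alpha$ cover $D$. Any $\beta\in S$ above their indices now contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{mafs} we may assume $\FS$. Since $X$ is discretely generated, we only have to rule out an elusive subset. If there were one, Proposition \ref{caseuncountable} would give a countable one. But $\cofM\geq\nonM>\omega_1$ by Lemma \ref{fsnon}, so this is excluded by Proposition \ref{casecountable}.
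\end{proof}

For Theorem \ref{lindelof} we use Todor\v cevi\'c's method of models as side conditions \cite{todorcevic}. The poset is a modification of the one in \cite[Theorem 2.5]{DH}, and the appeal to compactness of a finite power also comes from there. The difference is that condition (iv) below takes the place of a point-countable $\pi$-base, which is what required countable tightness.

\begin{proof}[Proof of Theorem \ref{lindelof}]
Let $X$ be as in the statement and suppose that $A\subset X$ is elusive. We may assume that $A$ is dense. By local compactness there are compact sets $C_\alpha\subset X$, for $\alpha<\omega_1$, such that each compact subset of $X$ lies in one of them.

First, every countable $Q\subset X$ is bounded. Otherwise $\Pint>\omega_1$ gives an infinite subset of $Q$ that has finite intersection with each $C_\alpha$. Such a set is closed and discrete, contrary to Lemma \ref{lifting}.

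Let $\theta$ be a regular cardinal such that $X$ and its topology belong to $H(\theta)$. The poset $\poset$ consists of the pairs $p=\pair{H_p,\en_p}$ such that
\begin{itemize}
\item[(i)] $\en_p$ is a finite $\in$-chain of countable elementary submodels of $H(\theta)$,
\item[(ii)] $H_p$ is a finite set of pairs $\pair{a,U}$, where $U\subset X$ is bounded and open and $a\in A\cap U$,
\item[(iii)] $a\notin V$ whenever $\pair{a,U}$ and $\pair{b,V}$ are distinct members of $H_p$, and
\item[(iv)] $\cl{U}\cap N=\emptyset$ whenever $N\in\en_p$ and $\pair{a,U}\in H_p\setminus N$.
\end{itemize}
It is ordered by reverse inclusion in both coordinates.

Given $p\in\poset$ and $\alpha<\omega_1$, the set
$$
C=C_\alpha\cup\bigcup\{\cl{V}:\pair{b,V}\in H_p\}\cup\cl{X\cap\textstyle\bigcup\en_p}
$$
is compact. Pick $a\in A\setminus C$ and a bounded open $U\ni a$ whose closure misses $C$. Adding $\pair{a,U}$ to $H_p$ gives a condition. So the conditions that contain a pair $\pair{a,U}$ with $a\notin C_\alpha$ are dense. If a filter meets these $\omega_1$ dense sets, then the points $a$ that occur in it form an unbounded subset of $A$, which is discrete by (iii). To reach a contradiction it is therefore enough to show that $\poset$ is proper.

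Let $M$ be a countable elementary submodel of a sufficiently large $H(\chi)$ that contains $\poset$, $\theta$, $X$ and its topology. Let $N=M\cap H(\theta)$ and $p\in\poset\cap M$. We show that the condition $\pair{H_p,\en_p\cup\{N\}}$ is $(M,\poset)$-generic. Let $q$ extend it and let $E\in M$ be dense and open; we may assume that $q\in E$. Then $q_0=\pair{H_q\cap N,\en_q\cap N}$ is a condition in $M$, and $R=\{r\in E:r\leq q_0\}$ is an element of $M$ that contains $q$. For $r\in R$, consider the compact set
$$
F_r=\bigcup\{\cl{V}:\pair{b,V}\in H_r\setminus H_{q_0}\}.
$$
Let $a_0,\dots,a_{k-1}$ be the first coordinates of the pairs in $H_q\setminus N$.

\vskip6pt
\noindent{\it Claim:} There is $r\in R\cap M$ such that $a_i\notin F_r$ for all $i<k$.
\vskip6pt

Suppose not. Since $R\cap M\neq\emptyset$, we have $k>0$. The closed sets
$$
F^*_r=\{z\in{}^k(X\cup\{\infty\}):z(i)\in F_r\text{ for some }i<k\}
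$$
with $r\in R\cap M$ all contain $\pair{a_i:i<k}$. By elementarity, the whole family $\{F^*_r:r\in R\}$ has the finite intersection property. By compactness and elementarity, its intersection has a point $z\in M$. In particular $z\in F^*_q$, so some $z(i)$ lies in $F_q\cap N$. This contradicts (iv) for $q$ and proves the Claim.

For $r$ as in the Claim, we verify that $\pair{H_r\cup H_q,\en_r\cup\en_q}$ is a condition. Note that $r\in N$, that $H_q\setminus H_r=H_q\setminus N$, and that each member of $\en_q\setminus\en_r$ either equals $N$ or has $N$ as an element. This gives (i), and (ii) is clear. For (iii), let $\pair{b,V}\in H_r\setminus H_q$ and $\pair{a,U}\in H_q\setminus H_r$. Then $a\notin V$ by the Claim, and $b\notin U$ because $b\in N$. For (iv), the members of $\en_r$ are subsets of $N$, so they miss $\cl{U}$ for all $\pair{a,U}\in H_q\setminus H_r$. The members of $\en_q\setminus\en_r$ include $N$, so they include $H_r$. Thus $q$ is compatible with $r\in E\cap M$, as required.
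\end{proof}

\section{Towers and counterexamples}

Here we prove Theorems \ref{necessary} and \ref{square}. The idea of compactifying a space along a well-ordered remote filter is due to Bella and Simon \cite{bella-simon}, and it was applied to Question \ref{theques} in \cite{AJW} and \cite{HG}. We need a version that does not assume zero-dimensionality.

Let $Y$ be the topological sum of countably many compact spaces and let $\kappa$ be an uncountable regular cardinal. A \emph{tower} in $Y$ is a sequence $\{V_\alpha:\alpha<\kappa\}$ of unbounded open sets such that $\cl[Y]{V_{\alpha+1}}\subset V_\alpha$ for all $\alpha$, and $V_\beta\setminus V_\alpha$ is bounded whenever $\alpha<\beta$.

\begin{lemma}\label{tower}
Given a tower $\{V_\alpha:\alpha<\kappa\}$ in $Y$, there are a compactification $K$ of $Y$ and a point $p\in K\setminus Y$ with these properties.
\begin{itemize}
\item[(a)] If $D\subset Y$ misses some $V_\alpha$, then $p\notin\cl[K]{D}$.
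\item[(b)] If $\kappa=\omega_1$, then $K$ is first countable at each point of $K\setminus(Y\cup\{p\})$.
\item[(c)] If all $V_\alpha$ are clopen, then $K\setminus Y$ is scattered.
\end{itemize}
\end{lemma}
\begin{proof}
Choose continuous functions $f_\alpha:Y\to[0,1]$ that equal $1$ on $V_{\alpha+1}$ and $0$ outside $V_\alpha$. In the situation of (c), take the characteristic function of $V_\alpha$. Embed $Y$ in $(Y\cup\{\infty\})\times{}^\kappa[0,1]$ by $y\mapsto\pair{y,\pair{f_\alpha(y):\alpha<\kappa}}$ and let $K$ be the closure of the image. Then $K\setminus Y=\{\infty\}\times R$ for a closed set $R\subset{}^\kappa[0,1]$.

Any finitely many of the $f_\alpha$ are simultaneously equal to $1$ on an unbounded set. So the constant function $\mathbf 1$ belongs to $R$. The point $p=\pair{\infty,\mathbf 1}$ satisfies (a).

If $\alpha<\beta$, then $f_\beta\cdot(1-f_\alpha)$ vanishes outside the bounded set $V_\beta\setminus V_{\alpha+1}$. Therefore
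$$
(\ast)\qquad\text{if }z\in R\text{ and }z(\alpha)<1,\text{ then }z(\beta)=0\text{ for all }\beta>\alpha.
$$
Suppose that $\kappa=\omega_1$. By $(\ast)$, each $z\in R\setminus\{\mathbf 1\}$ is determined within $R$ by countably many coordinates. As $K\setminus Y$ is a $G_\delta$ in $K$, so is the point $\pair{\infty,z}$, and (b) follows by compactness. In the situation of (c), $(\ast)$ says that $R$ consists of characteristic functions of initial segments of $\kappa$. So $R$ embeds in the ordinal space $\kappa+1$.
\end{proof}

\begin{propo}\label{smallexample}
Let $Z$ be a non-empty compact space of countable tightness and let $A$ be dense in $Y=\omega\times Z$. Suppose that there are closed nowhere dense sets $N_\alpha\subset Y$, for $\alpha<\omega_1$, such that each discrete subset of $A$ lies in one of them. Then $A$ is elusive in some locally compact space $X\supset Y$ of countable tightness.
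\end{propo}
\begin{proof}
We construct non-empty open sets $V_\alpha(n)\subset Z$ such that $\{n\}\times V_\alpha(n)$ misses $N_\alpha$ and the sets $V_\alpha=\bigcup_n\{n\}\times V_\alpha(n)$ form a tower. The choice of $V_0$ is clear.

For $\alpha>0$, let $\gamma_0\leq\gamma_1\leq\dots$ be cofinal in $\alpha$, with $\gamma_0$ equal to the predecessor of $\alpha$ if there is one. Let $k(n)$ be the largest $k\leq n$ for which $\bigcap_{j\leq k}V_{\gamma_j}(n)\neq\emptyset$. By the inductive hypothesis, $k(n)\to\infty$. Choose $V_\alpha(n)$ with its closure inside $\bigcap_{j\leq k(n)}V_{\gamma_j}(n)$ and with $\{n\}\times V_\alpha(n)$ disjoint from $N_\alpha$. This completes the construction.

Take $K$ and $p$ from Lemma \ref{tower} and let $X=K\setminus\{p\}$. Since $Y$ is open in $X$, part (b) of that lemma shows that $X$ has countable tightness. The set $A$ is dense in $K$, and by part (a) it is elusive in $X$.
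\end{proof}

One-point extensions of $\omega\times L$, for an $L$-space $L$, were used to obtain spaces that are not discretely generated in \cite{DTTW} and \cite{JvM}. For our purposes the extension also has to be compact and countably tight away from a single point, and Proposition \ref{smallexample} provides this.

\begin{proof}[Proof of Theorem \ref{necessary}]
(a) Suppose that a compact space of countable tightness contains an $L$-space. Then it contains an $L$-space $L=\{x_\alpha:\alpha<\omega_1\}$ whose initial segments are closed in $L$. The union of all countable open subsets of $L$ is countable. After deleting it, we may assume that all non-empty open subsets of $L$ are uncountable. Let $Z$ be the closure of $L$. Then the sets
$$
N_\alpha=\omega\times\cl[Z]{\{x_\beta:\beta<\alpha\}}
$$
are nowhere dense in $\omega\times Z$. Each discrete subset of $A=\omega\times L$ is countable, so it lies in some $N_\alpha$. By Proposition \ref{smallexample}, the conclusion of Theorem \ref{main} fails.

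(b) One direction is Proposition \ref{casecountable}. The other is contained in \cite{HG}, and also follows from Proposition \ref{smallexample}. Indeed, if $\cofM=\omega_1$, take $Z=\cantor$ and a countable dense $A\subset\omega\times Z$. Discrete subsets of $A$ are nowhere dense, so Theorem \ref{known}(d) supplies the sets $N_\alpha$.
\end{proof}

We do not know whether either implication around Theorem \ref{main} can be reversed.

\begin{ques}
Is the conclusion of Theorem \ref{main} equivalent to $\FS$? Is it equivalent to the non-existence of $L$-spaces in compact spaces of countable tightness?
\end{ques}

With a long tower, it is not clear that the points of the remainder other than $p$ behave well. The following observation makes it unnecessary to check this.

\begin{lemma}\label{isolate}
Let $K$ be compact and let $B$ be the set of points at which $K$ is not discretely generated. If $B$ has an isolated point, then the answer to Question \ref{theques} is negative.
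\end{lemma}
\begin{proof}
Take $q\in B$ and a compact neighborhood $C$ of $q$ with $C\cap B=\{q\}$. Then $C\setminus\{q\}$ is locally compact and discretely generated. Since $C$ is a neighborhood of $q$, it is not discretely generated at $q$. In particular $q$ is not isolated in $C$, so $C$ is the one-point compactification of $C\setminus\{q\}$.
\end{proof}

For a set of ordinals $C$, let $\otp(C)$ be its order type and let $\acc(C)$ be the set of non-zero $\gamma\in C$ with $\sup(C\cap\gamma)=\gamma$. For singular $\lambda$, Jensen's principle $\square_\lambda$ provides closed unbounded sets $C_\delta\subset\delta$, for limit $\delta<\lambda^+$, such that $\otp(C_\delta)<\lambda$ and $C_\gamma=C_\delta\cap\gamma$ for all $\gamma\in\acc(C_\delta)$. We use it in the customary way, to carry a recursion through limit stages.

\begin{proof}[Proof of Theorem \ref{square}]
Let $\lambda_0<\lambda_1<\dots$ be uncountable regular cardinals with supremum $\lambda$. Let $Z_n$ be ${}^{\lambda_n}2$ with the topology of the lexicographic order. It is a compact linearly ordered space. For a binary sequence $s$ of length less than $\lambda_n$, let $[s]=\{x\in Z_n:s\subset x\}$. Let $P_n$ be the set of those $s$ that have the form $u\cat\pair{1,0}$.

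For $s=u\cat\pair{1,0}$, the closed interval $[s]$ is also the open interval between $\max[u\cat\pair{0}]$ and $\min[u\cat\pair{1,1}]$, so it is clopen. Every neighborhood of a point $x\in Z_n$ contains $[x\rest\xi]$ for all sufficiently large $\xi<\lambda_n$. It follows that $Z_n$ is crowded, so that its discrete subsets are nowhere dense. It also follows that each $s\in P_n$ has an extension $t\in P_n$ for which $[t]$ misses a given nowhere dense set. Finally, by the regularity of $\lambda_n$, every $\subset$-chain in $P_n$ of size less than $\lambda_n$ has an upper bound in $P_n$.

Let $Y$ be the sum of the spaces $Z_n$. Since $\lambda$ is a strong limit, $|Y|=\lambda$. So we can list all discrete subsets of $Y$ as $\{D_\alpha:\alpha<\lambda^+\}$. Fix a $\square_\lambda$-sequence. We construct $s_\alpha(n)\in P_n$, for $\alpha<\lambda^+$ and $n<\omega$, so that
\begin{itemize}
\item[(i)] if $\alpha<\beta$, then $s_\alpha(n)\subset s_\beta(n)$ for all but finitely many $n$,
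\item[(ii)] $s_\alpha(n)\subset s_{\alpha+1}(n)$ and $[s_{\alpha+1}(n)]\cap D_\alpha=\emptyset$ for all $n$, and
\item[(iii)] if $\delta$ is a limit, $\gamma\in\acc(C_\delta)$ and $\lambda_n>\otp(C_\delta)$, then $s_\gamma(n)\subset s_\delta(n)$.
\end{itemize}
The first step is arbitrary, and successor steps are possible by the previous paragraph. Let $\delta$ be a limit ordinal.

Suppose first that $\acc(C_\delta)$ is cofinal in $\delta$, and let $\lambda_n>\otp(C_\delta)$. If $\gamma<\gamma'$ are in $\acc(C_\delta)$, then $\gamma\in\acc(C_{\gamma'})$ and $\otp(C_{\gamma'})<\lambda_n$. By (iii), $\{s_\gamma(n):\gamma\in\acc(C_\delta)\}$ is a chain of size less than $\lambda_n$. Let $s_\delta(n)$ be an upper bound for it. For the finitely many remaining $n$, choose $s_\delta(n)$ arbitrarily. Then (iii) holds, and (i) follows because $\acc(C_\delta)$ is cofinal.

Suppose now that $\acc(C_\delta)$ is bounded in $\delta$, so that $\delta$ has countable cofinality. Let $\gamma_0$ be the maximum of $\acc(C_\delta)$, or $0$ if this set is empty. Choose $\gamma_0<\gamma_1<\dots$ cofinal in $\delta$. Let $k(n)$ be the largest $k\leq n$ with $s_{\gamma_0}(n)\subset\dots\subset s_{\gamma_k}(n)$, and put $s_\delta(n)=s_{\gamma_{k(n)}}(n)$. By the inductive hypothesis $k(n)\to\infty$, which gives (i). We have $s_{\gamma_0}(n)\subset s_\delta(n)$ for all $n$. Any other $\gamma\in\acc(C_\delta)$ lies in $\acc(C_{\gamma_0})$, and $\otp(C_{\gamma_0})<\otp(C_\delta)$. So (iii) at $\delta$ follows from (iii) at $\gamma_0$.

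The clopen sets $V_\alpha=\bigcup_n[s_\alpha(n)]$ form a tower in $Y$. Let $K$ and $p$ be given by Lemma \ref{tower}, and let $B$ be the set of points at which $K$ is not discretely generated. By (ii), $p$ is in the closure of no discrete subset of $Y$. Since $Y$ is dense in $K$, we get $p\in B$. On the other hand, $Y$ is open in $K$ and is discretely generated by Theorem \ref{known}(a). So $B$ is a non-empty subset of the scattered space $K\setminus Y$, and Lemma \ref{isolate} applies.
\end{proof}

\begin{coro}\label{measurable}
If the answer to Question \ref{theques} is positive, then there is an inner model with a measurable cardinal.
\end{coro}
\begin{proof}
Let $\lambda=\beth_\omega$. By Theorem \ref{square}, either $2^\lambda>\lambda^+$ or $\square_\lambda$ fails. In the first case the singular cardinal hypothesis fails, and the covering theorem of Dodd and Jensen \cite{dodd-jensen} gives the inner model. For the second case, Steel \cite{steel} proved that the failure of $\square_\lambda$ at a singular strong limit cardinal implies the axiom of determinacy in $L(\mathbb R)$. This also gives an inner model with a measurable cardinal; see \cite[Chapter 33]{jech}.
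\end{proof}

Thus, unlike Theorem \ref{main}, a full positive answer cannot be proved consistent from the consistency of ZFC alone, unless ZFC is inconsistent.

\section{Character of remote sets}

A non-empty closed set $F\subset\beta X$ is \emph{remote} if it misses the closure of every nowhere dense subset of $X$. Following \cite{DH}, let $\chi_R(X)$ be the least character in $\beta X$ of such a set. If $X$ is non-compact, crowded, separable and metrizable, then
$$
\dom\leq\chi_R(X)\leq\cofM.
$$
The upper bound is in \cite[Section 3]{HG}, where it is obtained by van Douwen's method, and the lower bound is in \cite[Theorem 3.3]{DH}. Both papers ask whether $\chi_R(\mathbb Q)=\cofM$ and whether the value depends on $X$.

\begin{thm}\label{remotelower}
Let $X$ be a crowded space with a countable $\pi$-base. Then every remote set $F\subset\beta X$ has character at least $\cofM$.
\end{thm}
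\begin{proof}
Points of $X$ are nowhere dense, so $F\cap X=\emptyset$. Take a maximal disjoint family of non-empty open subsets of $X$ whose closures in $\beta X$ miss $F$. It is countable and its union is dense. Every open neighborhood of $F$ meets infinitely many of its members. Otherwise, removing finitely many closures would leave a neighborhood of $F$ that misses a dense set.

Suppose that $F$ has a base of fewer than $\cofM$ open neighborhoods. Apply Lemma \ref{hitting} to their traces on $X$. We obtain a discrete set $D\subset X$ that meets every neighborhood of $F$, so $\cl[\beta X]{D}\cap F\neq\emptyset$. As $X$ is crowded, $D$ is nowhere dense, a contradiction.
\end{proof}

\begin{coro}\label{remotechar}
If $X$ is non-compact, crowded, separable and metrizable, then $\chi_R(X)=\cofM$.
\end{coro}

\end{document}
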